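\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\irr}{\mathrm{irr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{On the squarefree values of $a^4+b^3$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sanjaya and Wang obtained an asymptotic formula, with error term
$O_\epsilon(X^{6.992+\epsilon})$, for the number of integer pairs with
$|a|<X^3$ and $|b|<X^4$ at which $\beta a^4+\alpha b^3$ is squarefree. We give
a short, self-contained proof of their theorem and lower the error term to
$O_\epsilon(X^{6.5+\epsilon})$. Apart from congruences and the divisor bound,
the only tool is a reduced basis of a lattice in the plane.
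\end{abstract}

\section{Introduction}

An integer polynomial without repeated factors is expected to take squarefree
values with a density equal to the product of its local densities. Hooley
\cite{Hooley} confirmed this for cubics in one variable, and a recent preprint
\cite{OAI} announces the case of irreducible quartics. Greaves \cite{Greaves}
treated binary forms of degree at most $6$, and Bhargava--Shankar--Wang
\cite{BSW} treated the discriminant of a monic polynomial. The general results
of Granville \cite{Granville} and Poonen \cite{Poonen} assume the
$abc$-conjecture.

The polynomial $a^4+b^3$ was settled by Sanjaya and Wang \cite{SW}. Their
proof, the only one we know of, lifts the quartic $x^4+ax+b$ to a symmetric
$4\times4$ matrix. It then counts orbits of an orthogonal group, using
averaging over a fundamental domain, estimates in three cusps, the circle
method and the Selberg sieve. The proof given here needs none of these and
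yields a smaller error term.

Fix nonzero integers $\alpha$ and $\beta$, and put
\[
F(a,b)=\beta a^4+\alpha b^3,\qquad H(a,b)=\max\{|a|^{1/3},|b|^{1/4}\}.
\]
Throughout, $X\geq1$ and $\epsilon>0$, and implied constants may depend on
$\alpha$, $\beta$ and $\epsilon$.

\begin{theorem}\label{thm:main}
Write $N(X)$ for the number of $(a,b)\in\Z^2$ with $H(a,b)<X$ and $F(a,b)$
squarefree. Write $\rho(n)$ for the number of zeros of $F$ in $(\Z/n\Z)^2$,
and put $C(\alpha,\beta)=\prod_p(1-\rho(p^2)p^{-4})$. Then
\[
N(X)=C(\alpha,\beta)\cdot 4X^7+O(X^{13/2+\epsilon}).
\]
The constant $C(\alpha,\beta)$ is positive if $\gcd(\alpha,\beta)$ is
squarefree.
\end{theorem}

This is \cite[Theorem 1.1]{SW} with $13/2$ in place of $6.992$. The quantity
$4X^7$ is the area of the region $H(a,b)<X$; the factor $4$ is missing from the
statement in the July 2021 arXiv version of \cite{SW}. Taking $F=256b^3-27a^4$
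recovers their application to trinomials.

\begin{theorem}\label{thm:trinomial}
Among the polynomials $x^4+ax+b\in\Z[x]$ with $H(a,b)<X$, the proportion whose
discriminant is squarefree is
\[
\frac13\prod_{p\geq5}\Bigl(1-\frac2{p^2}+\frac1{p^3}\Bigr)+O(X^{-1/2+\epsilon}).
\]
\end{theorem}

As usual, M\"obius inversion reduces Theorem \ref{thm:main} to a bound for the
contribution of large square divisors.

\begin{theorem}\label{thm:tail}
For a positive squarefree integer $m$, put
\[
N_m(X)=\#\{(a,b)\in\Z^2\colon H(a,b)<X,\ F(a,b)\neq0,\ m^2\mid F(a,b)\}.
\]
Then, uniformly for $M>0$,
\[
\sum_{\substack{m>M\\ m\ \mathrm{squarefree}}}N_m(X)
\ll\frac{X^{7+\epsilon}}{M}+X^{13/2+\epsilon}.
\]
\end{theorem}

We deduce this from a count of cubic polynomials. For a positive integer $m$,
let $\W_m(Y)$ be the set of irreducible polynomials $g(x)=x^3+Ax+B\in\Z[x]$
with $|A|\leq Y^2$ and $|B|\leq Y^3$ for which some integer $r$ satisfies
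\begin{equation}\label{eq:root}
m\mid g'(r),\qquad m^2\mid g(r).
\end{equation}

\begin{theorem}\label{thm:cubic}
For real numbers $M\geq Y\geq2$ we have, with an absolute implied constant,
\[
\sum_{m>M}\#\W_m(Y)\ll\frac{Y^5\log Y}{M}.
\]
\end{theorem}

The idea of the proof is that $a^4+b^3$ is a square plus a cube. Up to a
constant factor, $F(a,b)$ is therefore the discriminant of a \emph{cubic}
polynomial. If this cubic is irreducible and $m^2\mid F(a,b)$ with $m$
squarefree, then it lies in $\W_m(Y)$ with $Y\asymp X^2$. We now forget that
its constant term is a fixed multiple of a square. This enlarges a family of
size $X^7$ to one of size $X^{10}$, but Theorem \ref{thm:cubic} still gives a
power saving for the moduli $m>X^{3+\delta}$, for any $\delta>0$. On the other
hand, fixing $a$ and counting $b$ in residue classes handles the moduli
$m<X^{4-\delta}$. The two ranges overlap, and we pass from one to the other at
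$m=X^{7/2}$.

The new point is this passage to the full family of cubics. The tools used on
the cubics have a long history. The cubic attached to a square plus a cube is
Mordell's \cite[Chapter 24]{Mordell}. For prime $m$, condition \eqref{eq:root}
is the Davenport--Heilbronn \cite{DH} criterion for $m$ to divide the index of
$g$ (see \cite[\S3.1]{ST}), and the same condition underlies the lifts in
\cite{BSW,SW}. Chan \cite[\S4]{Chan} uses the substitution \eqref{eq:lower}
below to lower the discriminant of Mordell's form, in her work on integral
points. The first case of Lemma \ref{lem:root} and the injectivity argument in
Proposition \ref{prop:embed} have close counterparts there. The nearest
precedent for Theorem \ref{thm:cubic} is the work of Shankar--Shankar--Wang
\cite[\S\S4, 6]{SSW}, who bound the number of cubics of large index by counting
cubic fields and their integers of trace zero. Our count is a direct version of
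that idea, without fields or orbits. No result from these papers is assumed
below.

In Section \ref{sec:embed} we attach a cubic polynomial to $(a,b)$, and we
encode each element of $\W_m(Y)$ by a binary cubic form and an integer vector.
In Section \ref{sec:count} we count the encodings, which gives Theorem
\ref{thm:cubic}. The other three theorems are derived in Section
\ref{sec:proof}.

\section{Embedding into the space of binary cubic forms}\label{sec:embed}

\subsection{The cubic polynomial attached to $(a,b)$}

Given $(a,b)\in\Z^2$, set
\[
c=\alpha\beta b,\qquad d=\alpha(\beta a)^2,\qquad g_{a,b}(x)=x^3+3cx+2d.
\]
Then $c^3+d^2=\alpha^2\beta^3F(a,b)$, and the map $(a,b)\mapsto g_{a,b}$ is at
most two-to-one.

\begin{lemma}\label{lem:root}
If $m$ is squarefree and $m^2\mid F(a,b)$, then $g=g_{a,b}$ satisfies
\eqref{eq:root} for some integer $r$.
\end{lemma}

\begin{proof}
By the Chinese Remainder Theorem we may assume that $m$ is a prime $p$.

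If $p\nmid c$, choose $r$ with $cr+d\equiv0\pmod{p^2}$. Then
$c^2(r^2+c)\equiv d^2+c^3\equiv0\pmod{p^2}$, so $p^2\mid r^2+c$. Hence $p^2$
divides both
\[
g'(r)=3(r^2+c)\qquad\text{and}\qquad g(r)=r(r^2+c)+2(cr+d).
\]

If $p\mid c$, then $p\mid\beta$ or $p\mid\alpha b$. In the second case $p$
divides $F(a,b)-\alpha b^3=\beta a^4$. So $p\mid\beta a$ in both cases. Thus
$p^2\mid d$, and we may take $r=0$.
\end{proof}

\begin{lemma}\label{lem:red}
Only $O(X^4)$ pairs $(a,b)$ with $H(a,b)<X$ make $g_{a,b}$ reducible over
$\Q$. They include all those with $a=0$.
\end{lemma}

\begin{proof}
There are $O(X^4)$ pairs with $a=0$, and for these $g_{a,b}(0)=0$. If $a\neq0$
and $g_{a,b}$ is reducible, then it has a nonzero integer root, which divides
$2\alpha\beta^2a^2$. Given $a$, there are $O(X^\epsilon)$ choices for this
root, and each determines $b$. This gives $O(X^{3+\epsilon})$ further pairs.
\end{proof}

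\subsection{Encoding the elements of $\W_m(Y)$}\label{sec:encode}

Let $g(x)=x^3+Ax+B\in\W_m(Y)$ and choose $r$ as in \eqref{eq:root}. Put
\[
G(x,y)=x^3+Axy^2+By^3,\qquad \Lambda=\Z(m,0)+\Z(r,1).
\]
The lattice $\Lambda$ has index $m$ in $\Z^2$. Take any basis $(u_1,v_1)$,
$(u_2,v_2)$ of $\Lambda$ with $u_1v_2-u_2v_1=m$, and define
\begin{equation}\label{eq:f}
f(x,y)=\frac{G(u_1x+u_2y,\;v_1x+v_2y)}{m^2}=f_0x^3+f_1x^2y+f_2xy^2+f_3y^3.
\end{equation}

\begin{proposition}\label{prop:embed}
The coefficients $f_i$ are integers, and $f_0\neq0$. Whatever choices of $r$
and of the basis are made, the six integers $(f_0,f_1,f_2,f_3,v_1,v_2)$
determine both $m$ and $g$.
\end{proposition}

\begin{proof}
For the basis $(m,0)$, $(r,1)$, Taylor expansion gives
\begin{equation}\label{eq:lower}
\frac{G(mx+ry,\,y)}{m^2}=mx^3+3rx^2y+\frac{g'(r)}{m}xy^2+\frac{g(r)}{m^2}y^3.
\end{equation}
This form is integral by \eqref{eq:root}, and a change of basis preserves
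integrality. Since $g$ has no rational root, $f_0=G(u_1,v_1)/m^2$ is nonzero.

The six integers determine $m$, because $f(v_2,-v_1)=G(m,0)/m^2=m$. Suppose
that they also arise from $\tilde g\in\W_m(Y)$, with form $\tilde G$ and basis
$(\tilde u_1,v_1)$, $(\tilde u_2,v_2)$. Both bases have determinant $m$, so
$(\tilde u_1,\tilde u_2)=(u_1,u_2)+t(v_1,v_2)$ for some $t\in\Q$. The two
linear forms in \eqref{eq:f} are independent, so it follows that
$\tilde G(x+ty,y)=G(x,y)$ identically. Comparing coefficients of $x^2y$ gives
$3t=0$. Hence $\tilde g=g$.
\end{proof}

\section{Reduction and counting}\label{sec:count}

We prove Theorem \ref{thm:cubic} by choosing the basis of $\Lambda$ so that
the six integers of Proposition \ref{prop:embed} are small.

\subsection{Choosing a reduced basis}

We use the following classical fact, due to Lagrange: a lattice of covolume $D$
in a Euclidean plane has a basis whose lengths $\lambda_1\leq\lambda_2$ satisfy
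$\lambda_1\lambda_2\leq2D$. Indeed, take a shortest nonzero vector, and
complete it to a basis by a vector whose projection onto the first has length
at most $\lambda_1/2$. Then
$(D/\lambda_1)^2\geq\lambda_2^2-\lambda_1^2/4\geq3\lambda_2^2/4$.

Let $m\geq Y$ and $g\in\W_m(Y)$, and let $\Lambda$ be as in
\S\ref{sec:encode}. Give $\R^2$ the Euclidean norm
$\|(u,v)\|=(u^2+Y^2v^2)^{1/2}$, for which $\Lambda$ has covolume $mY$. Fix a
basis $(u_1,v_1)$, $(u_2,v_2)$ of $\Lambda$ whose lengths satisfy
\begin{equation}\label{eq:reduced}
\lambda_1\leq\lambda_2,\qquad\lambda_1\lambda_2\leq2mY.
\end{equation}
After changing the sign of one vector if necessary, we have $u_1v_2-u_2v_1=m$.

Both $|u_j|$ and $Y|v_j|$ are at most $\lambda_j$, and
\[
G(u,v)=u^3+\frac{A}{Y^2}\,u(Yv)^2+\frac{B}{Y^3}\,(Yv)^3.
\]
Since $|A|\leq Y^2$ and $|B|\leq Y^3$, each coefficient of $m^2f$ is at most
the corresponding coefficient of $3(\lambda_1x+\lambda_2y)^3$ in absolute
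value. Therefore
\begin{equation}\label{eq:upper}
|f_i|\leq\frac{9\lambda_1^{3-i}\lambda_2^{i}}{m^2}\quad(0\leq i\leq3),
\qquad |v_j|\leq\frac{\lambda_j}{Y}\quad(j=1,2).
\end{equation}
We also have the lower bounds
\begin{equation}\label{eq:short}
9\lambda_1^3\geq m^2,\qquad\lambda_1\geq Y.
\end{equation}
The first follows from \eqref{eq:upper}, because $f_0$ is a nonzero integer.
The second is clear if $v_1\neq0$. If $v_1=0$, then $u_1$ is a nonzero multiple
of $m$, so $\lambda_1\geq m\geq Y$.

\subsection{Proof of Theorem \ref{thm:cubic}}

For each pair $(m,g)$ with $m>M$ and $g\in\W_m(Y)$, fix $r$ and a basis as
above. Sort the pairs into classes according to the conditions
\[
K<m\leq2K,\qquad L_1/2<\lambda_1\leq L_1,
\]
where $K\in\{M,2M,4M,\ldots\}$ and $L_1$ is a power of $2$.

Consider a nonempty class, and put $L_2=16KY/L_1$. By \eqref{eq:reduced}, each
of its members has $\lambda_2\leq L_2/2$. In particular
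$L_1<2\lambda_1\leq2\lambda_2\leq L_2$. Together with \eqref{eq:short}, this
gives
\begin{equation}\label{eq:range}
Y\leq L_1\leq L_2,\qquad 9L_1^3\geq K^2.
\end{equation}
By Proposition \ref{prop:embed} and \eqref{eq:upper}, the class injects into
the set of integer points of the box
\[
|f_i|\leq\frac{9L_1^{3-i}L_2^{i}}{K^2}\quad(0\leq i\leq3),
\qquad|v_j|\leq\frac{L_j}{Y}\quad(j=1,2).
\]
All six bounds are at least $1$, by \eqref{eq:range}. So the number of integer
points is at most $3^6$ times their product, and the size of the class is
\[
\ll\frac{(L_1L_2)^6}{K^8}\cdot\frac{L_1L_2}{Y^2}
=\frac{(16KY)^7}{K^8Y^2}\ll\frac{Y^5}{K}.
\]

The inequalities \eqref{eq:range} also give
$K^{1/2}\ll L_1\leq(L_1L_2)^{1/2}=4(KY)^{1/2}$. For each $K$ there are thus
$O(\log Y)$ nonempty classes. Summing $Y^5(\log Y)/K$ over $K=M,2M,4M,\ldots$
proves Theorem \ref{thm:cubic}. \qed

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:trinomial} and
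\ref{thm:tail}}\label{sec:proof}

For squarefree $m$ and $a\in\Z$, let $\nu_m(a)$ be the number of residues $b$
modulo $m^2$ with $m^2\mid F(a,b)$.

\begin{lemma}\label{lem:local}
For squarefree $m$ and $T\geq1$, we have
$\sum_{0<|a|\leq T}\nu_m(a)\ll Tm^\epsilon$. In particular,
$\rho(m^2)\ll m^{2+\epsilon}$.
\end{lemma}

\begin{proof}
Let $p\nmid3\alpha\beta$ be prime. If $p\nmid a$, then $F(a,b)$, as a
polynomial in $b$, has at most three roots modulo $p$, all simple. So
$\nu_p(a)\leq3$. If $p\mid a$, then $p^2\mid F(a,b)$ exactly when $p\mid b$, so
$\nu_p(a)=p$. For the primes $p\mid3\alpha\beta$ we use $\nu_p(a)\leq p^2$.

The Chinese Remainder Theorem now gives $\nu_m(a)\ll3^{\omega(m)}\gcd(a,m)$,
where $\omega(m)$ is the number of prime factors of $m$. Hence
\[
\sum_{0<|a|\leq T}\nu_m(a)\ll3^{\omega(m)}\sum_{e\mid m}e\cdot\frac{2T}{e}
=2T\cdot6^{\omega(m)}\ll Tm^\epsilon.
\]
The bound for $\rho(m^2)$ follows on taking $T=m^2$.
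\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Put $Y=3|\alpha|\beta^2X^2$. The sum to be estimated is bounded when $X$ is
bounded, so we may assume that $X^{7/2}\geq Y$.

A nonzero value $F(a,b)=O(X^{12})$ has $O(X^\epsilon)$ divisors. By Lemma
\ref{lem:red}, the pairs with $g_{a,b}$ reducible therefore contribute
$O(X^{4+\epsilon})$ to the sum. Let $N_m^{\irr}(X)$ be the number of pairs
counted by $N_m(X)$ for which $g_{a,b}$ is irreducible. All of these have
$a\neq0$.

For squarefree $m\leq X^{7/2}$, we fix $a$ and count $b$ in residue classes
modulo $m^2$. Lemma \ref{lem:local} gives
\[
N_m^{\irr}(X)\leq\Bigl(\frac{2X^4}{m^2}+1\Bigr)\sum_{0<|a|\leq X^3}\nu_m(a)
\ll\frac{X^{7+\epsilon}}{m^2}+X^{3+\epsilon}.
\]
The sum of this over $M<m\leq X^{7/2}$ is
$O(X^{7+\epsilon}/M+X^{13/2+\epsilon})$.

For squarefree $m>X^{7/2}$, we pass to cubics. If $H(a,b)<X$, then the
coefficients of $g_{a,b}$ satisfy $|3c|\leq Y^2$ and $|2d|\leq Y^3$. So
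$N_m^{\irr}(X)\leq2\,\#\W_m(Y)$ by Lemma \ref{lem:root}, and Theorem
\ref{thm:cubic} gives
\[
\sum_{\substack{m>X^{7/2}\\ m\ \mathrm{squarefree}}}N_m^{\irr}(X)
\ll\frac{Y^5\log Y}{X^{7/2}}\ll X^{13/2+\epsilon}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $0$ is not squarefree, $N(X)=\sum_m\mu(m)N_m(X)$, where $m$ runs over the
positive squarefree integers. By Theorem \ref{thm:tail}, the terms with $m>X$
contribute $O(X^{13/2+\epsilon})$.

Let $m\leq X$. For each $a$ there is at most one $b$ with $F(a,b)=0$. Counting
pairs in residue classes modulo $m^2$ and using Lemma \ref{lem:local}, we get
\begin{align*}
N_m(X)&=\rho(m^2)\Bigl(\frac{2X^3}{m^2}+O(1)\Bigr)
\Bigl(\frac{2X^4}{m^2}+O(1)\Bigr)+O(X^3)\\
&=4X^7\,\frac{\rho(m^2)}{m^4}+O(X^{4+\epsilon}).
\end{align*}
The function $\rho$ is multiplicative. By Lemma \ref{lem:local} again, the
series $\sum_m\mu(m)\rho(m^2)m^{-4}$ converges absolutely to $C(\alpha,\beta)$,
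and its terms with $m>X$ sum to $O(X^{-1+\epsilon})$. Thus
\[
\sum_{m\leq X}\mu(m)N_m(X)=C(\alpha,\beta)\cdot4X^7+O(X^{6+\epsilon}),
\]
and the asymptotic formula follows.

If $\gcd(\alpha,\beta)$ is squarefree, then no $p^2$ divides both
$F(1,0)=\beta$ and $F(0,1)=\alpha$. Every factor of the absolutely convergent
product $C(\alpha,\beta)$ is then positive, so $C(\alpha,\beta)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trinomial}]
The discriminant of $x^4+ax+b$ is $F(a,b)=256b^3-27a^4$. It is divisible by $4$
exactly when $2\mid a$, and by $9$ exactly when $3\mid b$. The Euler factors at
$2$ and $3$ are thus $1/2$ and $2/3$.

For $p\geq5$, there are $p^2$ zeros of $F$ modulo $p^2$ with $p\mid a$ and
$p\mid b$. The other zeros form a fibre of the surjective homomorphism
$(a,b)\mapsto a^4b^{-3}$ from $((\Z/p^2\Z)^\times)^2$ to $(\Z/p^2\Z)^\times$,
so there are $p^2-p$ of them. Hence $\rho(p^2)=2p^2-p$. Now apply Theorem
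\ref{thm:main} and divide by the number of pairs with $H(a,b)<X$, which is
$4X^7+O(X^4)$.
\end{proof}

\end{document}
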